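\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,booktabs,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathscr T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\dtv}{\mathrm{d_{TV}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\hT}{\widehat T}
\newcommand{\hI}{\widehat I}

\begin{document}

\title[Trajectories in factorizations of arbitrary genus]{Trajectories in random transposition factorizations of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a uniform factorization of the $n$-cycle into $m=n-1+2g$ transpositions, and the trajectories that visit $A$ consecutive sites. We compare them with the trajectories of the stirring process on a Poisson Bienaym\'e--Galton--Watson tree conditioned to survive, whose orbits are placed independently on $\Z/n\Z$. For arbitrary sequences $g$ and $A$, the total variation distance tends to $0$ if and only if $Am\sqrt{g+1}=o(n^2)$. F\'eray and Kortchemski proved convergence in distribution for $g=0$ and fixed $A$. We also show that the distance to their limit has exact order $\sqrt{A(g+1)/n}$ when $A(g+1)\le n/2$. The main tool is a uniform estimate for the number of factorizations of a permutation without short cycles.
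\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and informal description of the results}
Let $n\ge2$, and let $\gamma_n$ be the cycle $x\mapsto x+1$ of $\Z_n=\Z/n\Z$. A \emph{factorization of genus $g$} is a sequence of
\[m=n-1+2g\]
transpositions such that $\tau_m\circ\dots\circ\tau_1=\gamma_n$. Factorizations of genus $0$ are called minimal and were counted by D\'enes \cite{Den}. The enumeration in every genus is due to Jackson \cite{Jac}; see also \cite{SSV}.

Motivated by random sorting networks \cite{AHRV}, F\'eray and Kortchemski started the study of uniform minimal factorizations. The global picture is described in \cite{FK17,The}. The main theorem of \cite{FK} is local: the trajectories that visit a fixed interval converge in distribution to integer-valued step functions, which are read on Kesten's tree. Bellin \cite{Bel} then obtained exact formulas for some local statistics. F\'eray, Louf and Th\'evenin \cite{FLT} found the scaling limit in fixed genus, and observed that the local behaviour is the same in every fixed genus.

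Here both the interval and the genus may grow with $n$ in an arbitrary way. We find that the limit of \cite{FK} is accurate on intervals of length $o(n/(g+1))$, and not beyond. On longer intervals, and already for a single trajectory when $g$ is of order $n$, jumps of macroscopic size appear. They are described by a supercritical tree, and we determine exactly when this second description is valid.

The closest result for growing genus is that of Angel, Chapuy, Curien and Ray \cite{ACCR}: uniform unicellular maps of linear genus converge locally to a supercritical geometric tree conditioned to survive. Factorizations are also coded by unicellular maps, but with a different distribution, for which the bijection used in \cite{ACCR} is not available. Moreover, in high genus the values of a trajectory are not determined by a neighbourhood of the root in the map.

\emph{Convention:} $c$ and $C$ are positive absolute constants which may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are absolute as well.

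\subsection{Main results: approximation of the trajectories}
Take a uniform factorization of genus $g$. Apply its transpositions at times $u_1<\dots<u_m$, the order statistics of $m$ independent uniform variables in $[0,1]$. The \emph{trajectory} of $i\in\Z_n$ is
\[X^{(n)}_i(u)=\tau_k\circ\dots\circ\tau_1(i),\qquad k=\#\{l:u_l\le u\},\quad u\in[0,1].\]
Since $\max_k|u_k-k/m|\to0$ in probability, the random clock has no effect on Skorokhod limits. It allows us to compare laws in total variation. For $1\le A\le n$, let $\X^{n,g}_A$ be the family of all trajectories that take a value in $\{1,\dots,A\}$. Families of paths are viewed as multisets. By rotation invariance, any interval of $A$ sites could be used instead.

We now define the approximating model. Let $\beta\ge0$, $\rho$ and $\lambda$ be given by
\begin{equation}\label{eq:beta}
\frac\beta2\coth\frac\beta2=\frac m{n-1},\qquad \rho=1-e^{-\beta},\qquad\lambda=\frac\beta\rho,
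\end{equation}
with $\beta=0$ and $\lambda=1$ if $g=0$. A Bienaym\'e--Galton--Watson (BGW) tree with $\mathsf{Poisson}(\lambda)$ offspring is infinite with probability $\rho$. Let $\T$ be this tree conditioned to be infinite (Kesten's tree if $\beta=0$), with independent uniform times in $[0,1]$ on its edges.

Put a particle on each vertex of $\T$, and name it after this vertex. At the time of an edge, the particles at its two ends are exchanged. This is the \emph{stirring} of $\T$. We write $X_x(u)$ for the position of particle $x$ at time $u$. Almost surely no infinite path has monotone times, so $\pi:x\mapsto X_x(1)$ is a bijection, and we shall see that all its orbits are infinite. We label the vertices by a map $\phi$ with values in $\Z_n$, such that
\[\phi(\mathrm{root})=1,\qquad\phi(\pi(x))=\phi(x)+1.\]
This leaves one free constant on each orbit other than that of the root. We choose these constants independently and uniformly in $\Z_n$. Finally, set $o_i=\pi^{i-1}(\mathrm{root})$ and $V=\{o_1,\dots,o_A\}$, and let
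\[\Y^{n,g}_A=\big(\phi\circ X_x:\ x\text{ visits }V\big).\]

\begin{theorem}\label{thm:main}
Let $g=g_n\ge0$ and $A=A_n\in\{1,\dots,n\}$ be arbitrary sequences. Then
\[\dtv\big(\X^{n,g}_A,\Y^{n,g}_A\big)\mathop{\longrightarrow}_{n\to\infty}0
\qquad\Longleftrightarrow\qquad
\frac{A\,m\sqrt{g+1}}{n^2}\mathop{\longrightarrow}_{n\to\infty}0.\]
\end{theorem}

The condition reads $A=o(n)$ in bounded genus, $A=o(\sqrt n)$ in linear genus, and $g=o(n^{4/3})$ for a fixed interval. When it fails, two trajectories of the tree model occupy the same site with non-vanishing probability. We do not describe $\X^{n,g}_A$ in that regime.

When $\beta=0$ there is a single orbit, so we can use the integer labels $o_i\mapsto i$. We denote the resulting family by $\Y^\infty_A$. This is the limit in \cite[Theorem 1.1]{FK}, since the labelling algorithms of that paper iterate $\pi$ and $\pi^{-1}$.

\begin{theorem}\label{thm:rate}
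Identify $\Z_n$ with the integers in $(-n/2,n/2]$. For all $n,g,A$ with $A(g+1)\le n/2$,
\[c\sqrt{\frac{A(g+1)}n}\ \le\ \dtv\big(\X^{n,g}_A,\Y^\infty_A\big)\ \le\ C\sqrt{\frac{A(g+1)}n}.\]
\end{theorem}

Taking $g=0$ and $A$ fixed gives back the convergence proved in \cite{FK}.

The strategy is as follows. The trajectories in $\Y^{n,g}_A$ live on a finite subtree of $\T$, whose law is explicit (Section~\ref{sec:tree}). Prescribing the same trajectories in a factorization leaves a smaller permutation $w$ to be factorized. Unlike in the surgery argument of \cite{ACCR}, on which this step is modelled, the remaining object is not of the original type: $w$ may have many cycles. These are typically all long, and we show that $w$ then has essentially as many factorizations as a single cycle (Section~\ref{sec:count}). The resulting estimate, Proposition~\ref{prop:count}, applies as soon as the genus is large. It complements the result of Louf and Teyssier \cite{LT}, which covers all cycle types when $2g/n-\log n\to\infty$. The two models are compared in Section~\ref{sec:upper}, and Section~\ref{sec:lower} contains the lower bounds.

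\subsection{Combinatorial consequences}
In linear genus, the parameter $\beta$ can be read on a single trajectory.

\begin{corollary}\label{cor}
Assume that $g/n\to\theta\in(0,\infty)$. Define $\beta$ by $\frac\beta2\coth\frac\beta2=1+2\theta$, and define $\lambda$ and $\T$ accordingly. Let $U:\T\to\mathbb R/\Z$ be constant on orbits, with value $0$ on the orbit of the root and independent uniform values on the others.
\begin{enumerate}
\item[(i)] For fixed $A$, $(X^{(n)}_i/n)_{1\le i\le A}$ converges in distribution to $(U\circ X_{o_i})_{1\le i\le A}$ in the Skorokhod topology.
\item[(ii)] The number of values taken by $U\circ X_{o_1}$ is a $\mathsf{Poisson}(\beta)$ variable conditioned to be positive. In particular this path is constant with probability $\beta/(e^\beta-1)$.
\item[(iii)] The probability that $X_1^{(n)}$ has exactly $d$ jumps tends to
$\displaystyle\frac{e^{-\lambda}\lambda^d}{d!}\cdot\frac{1-e^{-\beta d}}{1-e^{-\beta}}$.
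\end{enumerate}
\end{corollary}

\section{Trajectories in the infinite tree}\label{sec:tree}

\begin{table}[htbp]
\caption{Main notation.}
\begin{tabular}{cp{9.5cm}}
\toprule
$\B_\lambda$ & Law of the unconditioned $\mathsf{Poisson}(\lambda)$ tree with uniform times.\\
$\Q_\beta$, $\E_\beta$ & Law of the conditioned tree and its labels, and its expectation.\\
$r,K,\ell$ & Numbers of edges, tagged and untagged particles of a pattern.\\
$\T_a$, $\xi_a$ & The tree attached to an untagged particle $a$, and its size.\\
$L,j$ & Numbers of tagged and untagged particles after completion.\\
$h_k(w)$ & Number of factorizations of $w$ into $k$ transpositions, over $k!$.\\
\bottomrule
\end{tabular}
\end{table}

In this section we compute the law of the part of $\T$ used by the trajectories, and we estimate its size.

\subsection{Preliminaries on stirring}
Stirring makes sense on any locally finite graph whose edges carry distinct times and which has no infinite monotone path. We need two facts.

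First, \emph{in a tree, a finite orbit contains all the vertices}. Indeed, the trajectories of a finite orbit $O$ concatenate into a closed walk, which crosses each edge equally often in both directions. So no edge exchanges a particle of $O$ with a particle outside $O$. The particles of $O$ therefore occupy the set $O$ at all times, and no edge leaves $O$.

Second, split the edges into two classes, and let $\sigma_u$ be the stirring up to time $u$ by the first class alone. Replace each edge $\{x,x'\}$ of the second class, with time $u$, by $\{\sigma_u^{-1}(x),\sigma_u^{-1}(x')\}$. Let $\omega_u$ be the stirring by these modified edges. Checking one edge at a time gives
\begin{equation}\label{eq:split}
X_x(u)=\sigma_u(\omega_u(x)).
\end{equation}

\subsection{Patterns}
A \emph{pattern} $(T,I)$ is a finite rooted tree $T$ with distinct edge times, together with a set $I$ of \emph{tagged} particles containing the root, such that every edge is crossed by a tagged particle in the stirring of $T$. We write $r$ for the number of edges, $K=|I|$, and $\ell=r+1-K$ for the number of untagged particles. The stirring of $T$ is denoted by $\sigma_u$. By the first fact, $\sigma=\sigma_1$ is a single cycle. Densities of patterns refer to the counting measure on patterns with ranked edges, times Lebesgue measure on increasing sequences of times.

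The pattern \emph{occurs} in $\T$ if $T$ is a subtree of $\T$ with the same root, and no other edge of $\T$ moves a tagged particle. Then \eqref{eq:split} applies with the edges of $T$ as first class. The modified edges form one tree $\T_a$ rooted at each untagged $a$, and the vertices of $I$ are isolated. Let $\xi_a=|\T_a|$, and set
\[j=\#\{a:\xi_a=\infty\},\qquad L=K+\sum_{a:\,\xi_a<\infty}\xi_a.\]
By \eqref{eq:split}, $\pi=\sigma$ on $I$. If $\xi_a<\infty$, then $a,\pi(a),\dots,\pi^{\xi_a-1}(a)$ are the vertices of $\T_a$, and $\pi^{\xi_a}(a)=\sigma(a)$. If $\xi_a=\infty$, the forward orbit of $a$ never returns to $T$. Thus, in an infinite tree, cutting the cycle $\sigma$ after each $a$ with $\xi_a=\infty$ gives $j$ \emph{arcs}, which lie in $j$ distinct orbits of $\pi$.

We use three patterns.
\begin{itemize}
\item In the \emph{inner pattern}, $I=V$. We write $Y_A$ for its number of untagged particles and $j'$ for its number of arcs.
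\item In the \emph{window pattern}, $I$ is the set of particles that visit $V$. Unless otherwise stated, $r,K,\ell,j,L$ refer to this pattern.
\item The \emph{completed pattern} $(\hT,\hI)$ is obtained from the window pattern by also tagging all particles of the finite trees $\T_a$. It has $L$ tagged particles, $j$ untagged ones and $L+j-1$ edges.
\end{itemize}
In each case the tree is the union of the tagged trajectories. Each arc of $\hT$ consists of some tagged vertices (possibly none) followed by an untagged one, and carries consecutive labels.

Set $H(x)=(1-e^{-\beta x})/\rho$, with $H(x)=x$ if $\beta=0$. This function is increasing and concave, and $H(0)=0$.

\begin{lemma}\label{lem:law}
Consider the inner pattern or the window pattern.
\begin{enumerate}
\item[(i)] Under $\B_\lambda$, it has density $\lambda^re^{-\lambda K}$ on a set that does not depend on $\lambda$. Given the pattern, the $\T_a$ are independent with law $\B_\lambda$.
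\item[(ii)] Under $\Q_\beta$, the density is multiplied by $H(\ell)$, and the $\T_a$ are conditioned on at least one being infinite. For $\beta=0$, this means that a uniformly chosen one is infinite and the others are independent with law $\B_1$.
\end{enumerate}
Moreover, the triple $(\hT,\hI,\phi|_{\hT})$ has density at most
\begin{equation}\label{eq:Qdens}
(\lambda e^{-\lambda})^L(\beta/n)^{j-1}
\end{equation}
under $\Q_\beta$, with the convention $0^0=1$.
\end{lemma}

\begin{proof}
If a possible value of the inner or window pattern occurs, then it is the actual value. Indeed it determines $V$, and in the second case its tagged particles fill $V$ at all times.

Under $\B_\lambda$, the times of the edges from a vertex to its children form a Poisson process of rate $\lambda$. By the Mecke formula, $T$ appears with density $\lambda^r$, and the other edges attached to $T$ then form a Poisson process of rate $\lambda$ on $T\times[0,1]$. The map $(x,u)\mapsto(\sigma_u^{-1}(x),u)$ preserves the intensity. The pattern occurs when the image process has no point in $I\times[0,1]$. This proves (i).

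For $\beta>0$, (ii) follows because $1-(1-\rho)^\ell=\rho H(\ell)$. Likewise, a given completed pattern occurs with its $j$ attached trees infinite with density $\lambda^{L+j-1}e^{-\lambda L}\rho^{j-1}$. Its $n^{j-1}$ labellings are equally likely, which gives \eqref{eq:Qdens}.

Finally, the first $k$ generations under $\Q_\beta$ have density $H(\text{size of generation }k)$ with respect to $\B_\lambda$. So they converge in total variation, as $\beta\downarrow0$, to those of Kesten's tree. Under $\Q_0$ exactly one $\T_a$ is infinite, since the tree has one end. Prescribing the pattern and finite values for all the $\T_a$ but one involves finitely many generations. The case $\beta=0$ thus follows by taking the limit.
\end{proof}

Recall the classical formula $\B_\lambda(|\T|=k)=e^{-\lambda k}(\lambda k)^{k-1}/k!$. This is at most $k^{-3/2}$ for $\lambda\ge1$, and is of order $k^{-3/2}$ for $\lambda=1$. For $\beta>0$,
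\begin{equation}\label{eq:borel}
\sum_kk\,\B_\lambda(|\T|=k)=\frac{e^{-\beta}}{1-\lambda e^{-\beta}}\le\frac C{\beta\lambda}.
\end{equation}
From \eqref{eq:beta} we also get
\begin{equation}\label{eq:orders}
\beta/2\le\lambda-1\le\beta,\qquad\lambda\asymp m/n,\qquad g/n\asymp\beta^2/\lambda.
\end{equation}
Lastly, $\B_\lambda$ is unimodular \cite{AL}: the sums $\sum_xf(\T,o_1,x)$ and $\sum_xf(\T,x,o_1)$ have the same expectation for every nonnegative isomorphism-invariant $f$. Apply this to functions supported on $x=\pi^{i-1}(o_1)$. Since $\pi$ is a bijection, we obtain that
\begin{equation}\label{eq:reroot}
\B_\lambda\text{ is invariant under re-rooting at }o_i.
\end{equation}

\subsection{Size of the patterns}
From now on we write
\[y=\sqrt A+A\beta.\]
We explore the tree by following the particles $o_1,o_2,\dots$ in turn, as in the cyclic time random walk of \cite{Ang} and the algorithm of \cite{FK}.

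\begin{lemma}\label{lem:size}
For all $\beta\ge0$ and $A\ge1$,
\[\E_\beta K\le C\lambda A,\qquad\E_\beta\,\ell\le C\lambda y,\qquad\Q_\beta\big(Y_A\ge1+\sqrt A+A\beta/2\big)\ge c.\]
\end{lemma}

\begin{proof}
Work first under $\B_\lambda$, and set $Y_0=1$. If $Y_k>0$, then $o_{k+1}$ is an untagged particle of the $k$th inner pattern. Its trajectory runs through unexplored points of space-time. So it meets new edges at rate $\lambda$, and each of them adds a vertex. Hence $(Y_k)$ is a random walk stopped at $0$, with steps distributed as $\zeta=\mathsf{Poisson}(\lambda)-1$. By Lemma~\ref{lem:law}, under $\Q_\beta$ it is the Doob transform of this walk by $H$.

\emph{Lower bound.} We have $\B_\lambda(Y_A>0)=\B_\lambda(|\T|>A)\ge\max(\rho,c/\sqrt A)$. By \eqref{eq:orders}, the unstopped walk is at least $1+\sqrt A+A\beta/2$ at time $A$ with probability at least $c$. Both events are increasing in the steps. By the Harris inequality, the probability in the statement is at least $cH(\sqrt A)\max(\rho,c/\sqrt A)$. If $\beta\sqrt A\ge1$, then $\rho H(\sqrt A)\ge1-1/e$. Otherwise $H(\sqrt A)\ge\sqrt A/2$. The bound follows in both cases.

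\emph{Upper bounds for $\beta\ge1$.} Let $D(x)$ be the number of edges crossed by the particles that visit the vertex $x$. Under $\B_\lambda$, an edge at the root with time $u$ contributes itself, $\mathsf{Poisson}(\lambda u)$ earlier edges of the incoming particle, and independently $\mathsf{Poisson}(\lambda(1-u))$ later edges of the outgoing one. So $D(o_1)$ is a sum of $\mathsf{Poisson}(\lambda)$ independent copies of $1+\mathsf{Poisson}(\lambda)$. Now $K\le\sum_{i\le A}(1+\deg o_i)$ and $\ell\le r\le\sum_{i\le A}D(o_i)$. We conclude by \eqref{eq:reroot}, since $\Q_\beta\le2\B_\lambda$ and $\lambda\le2\beta$.

\emph{Upper bounds for $\beta\le1$.} Concavity gives $|H(x+\zeta)/H(x)-1|\le|\zeta|/x$ for $x\ge1$. Hence
\[\E_\beta[Y_{k+1}^2-Y_k^2\mid Y_k=x]=\E\Big[(2x\zeta+\zeta^2)\frac{H(x+\zeta)}{H(x)}\Big]\le2\beta x+C.\]
So $M=\max_{k\le A}\E_\beta Y_k^2$ satisfies $M\le CA+2\beta A\sqrt M$, and $\E_\beta Y_A\le Cy$.

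Let $\T_a$ be the trees attached to the inner pattern, and let $D_a$ be the value of $D$ at the root of $\T_a$, computed in $\T_a$. By \eqref{eq:split}, a particle of $\T_a$ can visit $V$ only if it visits $a$ in the stirring of $\T_a$. So the window pattern satisfies $|T|-A\le\Sigma:=Y_A+\sum_aD_a$. Under $\B_\lambda$, the conditional second moment of $\Sigma$ given $Y_A$ is at most $CY_A^2$. On $\{Y_A>0\}$ we have $\ell\le|T|-A$, so that $H(\ell)\le H(Y_A)\Sigma/Y_A$. On $\{Y_A=0\}$ we have $\ell=0$. Lemma~\ref{lem:law} then gives
\[\E_\beta[|T|-A]\le\int_{Y_A>0}\frac{\Sigma^2H(Y_A)}{Y_A}\,\dd\B_\lambda\le C\,\E_\beta Y_A\le Cy.\]
This bounds both $\ell$ and $K\le|T|$.
\end{proof}

\begin{lemma}\label{lem:jL}
For $\delta>0$ and $p\in[0,1]$,
\begin{align}
\E_\beta[j-1]&\le C\beta y,\label{eq:j}\\
\E_\beta[Lg/n]&\le C\beta y,\label{eq:L}\\
\E_\beta\min(1,\delta L)&\le C\lambda(\delta A+\sqrt\delta\,y),\label{eq:Ltrunc}\\
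\E_\beta\big[1-(1-p)^{j'-1}\big]&\ge c\min(1,p\rho y).\label{eq:jlow}
\end{align}
\end{lemma}

\begin{proof}
Given the window pattern, $\xi_a=k$ has probability at most $\B_\lambda(|\T|=k)$ for finite $k$, by Lemma~\ref{lem:law}(ii). As $\sum_k\min(1,\delta k)k^{-3/2}\le C\sqrt\delta$, Lemma~\ref{lem:size} gives \eqref{eq:Ltrunc}. The other statements are trivial for $\beta=0$, so assume $\beta>0$. By \eqref{eq:borel}, $\E_\beta L\le C(\lambda A+y/\beta)$, and \eqref{eq:L} follows from \eqref{eq:orders}.

In either pattern, reveal the $\T_a$ one at a time until an infinite one is found. The remaining ones are independent, and each is infinite with probability $\rho$. Thus $\E_\beta[j-1]\le\rho\,\E_\beta\ell$, which gives \eqref{eq:j}. In the inner pattern, at least $\lfloor Y_A/2\rfloor$ trees remain with conditional probability $H(\lceil Y_A/2\rceil)/H(Y_A)\ge1/2$. So the left-hand side of \eqref{eq:jlow} is at least $\frac12\E_\beta[1-(1-p\rho)^{\lfloor Y_A/2\rfloor}]$, and Lemma~\ref{lem:size} applies.
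\end{proof}

\section{Factorizations of permutations without short cycles}\label{sec:count}

For $w\in\mathfrak S_N$, let $k!\,h_k(w)$ be the number of $k$-tuples of transpositions with product $w$. No transitivity is required. Set
\[W_t(w)=\sum_kh_k(w)t^k,\qquad\varsigma(x)=2\sinh(x/2).\]
We first give an exact formula for $W_t(w)$, and then extract coefficients.

\subsection{An exact formula}
The next lemma is a variant of the operator formulas for Hurwitz numbers of Okounkov and Pandharipande \cite{Oko,OP}. It is written with contours of equal radii and Cauchy determinants, as in the moment formulas of Borodin and Corwin \cite{BC}. We include a direct proof.

\begin{lemma}\label{lem:exact}
Let $\operatorname{Re}t>0$ and $\varrho>0$. Then $W_t(w)=\sum M_t(\nu_1,\dots,\nu_k)$, where the sum runs over all set partitions of the set of cycles of $w$, the $\nu_s$ are the total lengths of the $k$ blocks, and
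\[M_t(\nu)=\oint_{|x_1|=\dots=|x_k|=\varrho}\det\Big[\frac1{x_se^{t\nu_s/2}-x_{s'}e^{-t\nu_{s'}/2}}\Big]_{s,s'\le k}\ \prod_{s=1}^k\frac{e^{\varsigma(t\nu_s)x_s}}{x_s^{\nu_s}}\frac{\dd x_s}{2\pi\ii}.\]
\end{lemma}

The term with one block is Jackson's formula \cite{Jac}:
\begin{equation}\label{eq:jackson}
M_t(N)=W_t(\gamma_N)=\varsigma(tN)^{N-1}/N!.
\end{equation}

\begin{proof}
Let $q=e^t$, and let $\mu$ be the cycle type of $w$. The Frobenius formula states that
\[W_t(w)=\sum_{\alpha\vdash N}\frac{\dim\alpha}{N!}\chi^\alpha(\mu)\,q^{\mathrm{cont}(\alpha)},\]
where $\mathrm{cont}(\alpha)$ is the sum of the contents of the boxes of $\alpha$.

Define an operator on Laurent polynomials by $Bf(z)=z^{-1}f(z/q)$, so that $B^\nu f(z)=q^{\nu(\nu-1)/2}z^{-\nu}f(z/q^\nu)$. The map $z^p\mapsto q^{p(p+1)/2}z^p$ conjugates multiplication by $z^{-1}$ into $B$. Take $d\ge N$, let $B_a$ act on the variable $z_a$, and let $\Delta=\det[z_a^{i-1}]_{a,i\le d}$. The bialternant formula for Schur functions gives
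\[s_\alpha(B_1,\dots,B_d)\Delta=q^{\mathrm{cont}(\alpha)}\det[z_a^{i-1-\alpha_i}].\]
Since $\det[1/(\alpha_i-i+a)!]=\dim\alpha/N!$ and $p_\mu=\sum_\alpha\chi^\alpha(\mu)s_\alpha$, we get
\[W_t(w)=[z_1^0z_2^1\cdots z_d^{d-1}]\ e^{z_1+\dots+z_d}\prod_i\Big(\sum_aB_a^{\mu_i}\Big)\Delta.\]

Expand the product, and group the cycles that choose the same index $a$. This produces the sum over set partitions. For $0\le p<d$, let $P_p$ be the truncation of $z^pe^{-z}$ to degrees less than $d$. Then $\Delta=\det[P_{i-1}(z_a)]$, and $[z^{p'}]e^zP_p=\mathbf 1_{p=p'}$ for $p'<d$. The rows on which no $B_a$ acts therefore become rows of the identity matrix. So a given set partition contributes
\[\sum_{0\le p_1,\dots,p_k<d}\det\big[[z^{p_s}]\,e^zB^{\nu_s}P_{p_{s'}}\big]_{s,s'\le k},\]
where terms with two equal indices vanish.

The $(s,s')$ entry is bounded by $e^2|q|^{N^2-p_{s'}}$, and $|q|>1$. By dominated convergence we may let $d\to\infty$, which replaces $P_p$ by $z^pe^{-z}$. Cauchy's formula with $z=xe^{t\nu_s/2}$ turns the entry into
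\[\oint_{|x|=\varrho}e^{\varsigma(t\nu_s)x}x^{-\nu_s}\,(xe^{t\nu_s/2})^{-p_s-1}(xe^{-t\nu_s/2})^{p_{s'}}\frac{\dd x}{2\pi\ii}.\]
It remains to expand the determinant and to sum the $k$ geometric series.
\end{proof}

\subsection{Asymptotics}
Define
\[S(b)=\frac{\varsigma(b)}b=\prod_{k\ge1}\Big(1+\frac{b^2}{4\pi^2k^2}\Big),\quad\psi(b)=\frac{bS'(b)}{S(b)}=\frac b2\coth\frac b2-1,\quad v(b)=b\psi'(b).\]
For $b>0$, the functions $\log S$, $\psi$ and $v$ are all of order $b^2/(1+b)$, and the product formula gives $|bv'|\le2v$. Moreover $\log S$ is increasing and convex, as $S(b)=\int_{-1/2}^{1/2}e^{bx}\dd x$. For $N>1$ and $\kappa>0$, put
\[\Phi(N,\kappa)=\min_{b>0}\big\{(N-1)\log S(b)+\kappa\log(N/b)\big\}.\]
The minimizer $b=b(N,\kappa)$ solves $(N-1)\psi(b)=\kappa$. In particular $b(n,2g)=\beta$.

\begin{proposition}\label{prop:count}
There is $\kappa_0$ such that the following holds for all integers $N,\kappa$ with $\kappa_0\le\kappa\le6N^{4/3}$. If $w\in\mathfrak S_N$ has sign $(-1)^{N-1+\kappa}$ and all its cycles have length at least $N/\sqrt\kappa$, then
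\[h_{N-1+\kappa}(w)=\frac{N^{N-1}}{N!}\,\frac{2\,e^{\Phi(N,\kappa)}}{\sqrt{2\pi(N-1)v(b)}}\,\big(1+O(\kappa^{-1/2})\big).\]
\end{proposition}

\begin{proof}
We have $\kappa\asymp Nb^2/(1+b)$, $N\ge c\kappa^{3/4}$ and $b\le C\kappa^{1/4}$. Set $t=be^{\ii\theta}/N$ and $W_*=W_{b/N}(\gamma_N)$. We first show that
\begin{equation}\label{eq:oneblock}
|W_t(w)-W_t(\gamma_N)|\le e^{-c\sqrt\kappa}\,W_*\qquad\text{if }\cos\theta\ge1/\kappa.
\end{equation}
Apply Lemma~\ref{lem:exact} with $\varrho=N/\varsigma(b)$. By Stirling's formula,
\begin{equation}\label{eq:Wstar}
W_*\ge\frac{c\,\varrho^{-N}e^N}{\sqrt N\,\varsigma(b)}\ge\varrho^{-N}e^{N-C\kappa^{1/4}},
\end{equation}
since $\varsigma(b)\le be^{b/2}$ and $Nb^2\le C\kappa(1+b)$.

Consider a set partition with $k\ge2$ blocks. Since $\nu_s\ge N/\sqrt\kappa$, each entry of the determinant has modulus at most $2\kappa^{3/2}/(\varrho b)$. Put
\[a_s=\varrho\,\varsigma(|t|\nu_s)=\nu_sS(b\nu_s/N)/S(b).\]
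As $|\varsigma(t\nu_s)|\le\varsigma(|t|\nu_s)$, the mean of $|e^{\varsigma(t\nu_s)x}|$ on the circle $|x|=\varrho$ is at most $Ce^{a_s}/\sqrt{1+a_s}$. Moreover $b\sqrt{1+a_s}\ge c$. This is clear if $b\ge1$, and otherwise $b^2a_s\ge cb^2N/\sqrt\kappa\ge c\sqrt\kappa$. Using $k\le\sqrt\kappa$, we obtain
\[|M_t(\nu)|\le k!\,(C\kappa^{3/2})^k\varrho^{-N}e^{\sum a_s}\le(C\kappa^2)^k\varrho^{-N}e^{\sum a_s}.\]

Choose a block of largest total length, and let $d\ge1$ be the number of cycles outside it. Then $d\le\sqrt\kappa$ and $\nu_s/N\le1-d/\sqrt\kappa$ for all $s$. By convexity of $\log S$, $\sum a_s\le NS(b)^{-d/\sqrt\kappa}$. Since $\log S(b)\asymp\kappa/N$, it follows that
\[N-\sum a_s\ge c\min(N,d\sqrt\kappa)\ge c(d\kappa^{1/4}+\sqrt\kappa).\]
There are at most $(\sqrt\kappa)^dd^d\le\kappa^d$ set partitions with a given $d$, and $k\le2d$. With \eqref{eq:Wstar}, the left-hand side of \eqref{eq:oneblock} is therefore at most
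\[W_*\,e^{C\kappa^{1/4}-c\sqrt\kappa}\sum_{d\ge1}\big(C\kappa^5e^{-c\kappa^{1/4}}\big)^d.\]
This proves \eqref{eq:oneblock} for $\kappa\ge\kappa_0$.

The coefficients of $W_t(w)$ are nonnegative, so \eqref{eq:oneblock} at $\theta=0$ gives $|W_t(w)|\le2W_*$ for every $\theta$. The nonzero coefficients all have index of the parity of $N-1+\kappa$, so Cauchy's formula can be written on the half circle $|\theta|\le\pi/2$. We use the bound $2W_*$ on the two arcs where $\cos\theta<1/\kappa$, and \eqref{eq:oneblock} elsewhere. By \eqref{eq:jackson},
\[\frac{h_{N-1+\kappa}(w)}{W_*}\Big(\frac bN\Big)^{N-1+\kappa}=\frac1\pi\int_{-\pi/2}^{\pi/2}\Big(\frac{S(be^{\ii\theta})}{S(b)}\Big)^{N-1}e^{-\ii\kappa\theta}\,\dd\theta+O(1/\kappa).\]
By the product formula, the integrand is $\E e^{\ii\theta(2J-\kappa)}$, where $J$ is a sum of independent Bernoulli variables. Here $2J$ has mean $\kappa$ and variance $s^2=(N-1)v(b)\asymp\kappa$. So the integrand has modulus at most $\exp(-\frac12s^2\sin^2\theta)$, and it equals $\exp(-\frac12s^2\theta^2+O(s^2|\theta|^3))$ for $|\theta|\le c$. The right-hand side is thus $2/(s\sqrt{2\pi})+O(1/\kappa)$, whatever the parity of $\kappa$. Finally, $W_*(N/b)^{N-1+\kappa}=N^{N-1}e^{\Phi(N,\kappa)}/N!$.
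\end{proof}

\section{Approximation of the trajectories}\label{sec:upper}

We now prove the upper bound in Theorem~\ref{thm:rate} and the sufficiency of the condition in Theorem~\ref{thm:main}. Both follow from lower bounds on the probability that a factorization has prescribed trajectories.

\subsection{Placing a pattern in a factorization}
Consider a labelled completed pattern $\mathbf p=(\hT,\hI,\phi)$, and let $\widehat\sigma$ be the cycle given by the stirring of $\hT$. For $s\le n/4$, we say that $\mathbf p$ is \emph{$s$-admissible} if $L\le s$ and the following two conditions hold.
\begin{enumerate}
\item[(A1)] If two distinct vertices of $\hT$ have the same label, then each of them is an arc on its own, they are not adjacent, and at no time do they both carry tagged particles.
\item[(A2)] For each untagged $a$, $\phi(\widehat\sigma(a))-\phi(a)\notin\{1,\dots,\lfloor s\rfloor\}$ in $\Z_n$.
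\end{enumerate}

Under (A1), $\phi$ maps the edges of $\hT$ to transpositions of $\Z_n$, and these move $\phi(x)$ along $\phi\circ X_x$ for each $x\in\hI$. Indeed, each end of an edge carries a tagged particle just before or just after the time of the edge, so its label differs from those of the tagged particles located elsewhere. Let $\overline\sigma$ be the product of these transpositions. Then $\overline\sigma^{-1}\circ\gamma_n$ fixes the $L$ sites of $\phi(\hI)$. Let $w$ be its restriction to the other sites, and set
\[N=n-L,\qquad\kappa=2g-(j-1),\qquad R=\frac{h_{N-1+\kappa}(w)}{h_m(\gamma_n)\,(\lambda e^{-\lambda})^L(\beta/n)^{j-1}}.\]
Since $N-1+\kappa=m-(L+j-1)$, the sign of $w$ is $(-1)^{N-1+\kappa}$.

\begin{lemma}\label{lem:surgery}
For every $s\le n/4$ and every measurable set $\mathcal B$ of families of paths,
\[\P(\X^{n,g}_A\in\mathcal B)\ge\E_\beta\big[R\,;\ \mathbf p\text{ is $s$-admissible},\ \Y^{n,g}_A\in\mathcal B\big].\]
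\end{lemma}

\begin{proof}
Say that a factorization with times \emph{contains} $\mathbf p$ if $X^{(n)}_{\phi(x)}=\phi\circ X_x$ for all $x\in\hI$. In this case $\X^{n,g}_A$ is the family $\Y^{n,g}_A$ defined by $\mathbf p$, because the paths of the latter occupy all the sites $1,\dots,A$ at all times.

We claim that a factorization contains at most one $s$-admissible $\mathbf p$. A walk in a tree with distinct edge times is determined by its starting point and the times of its edges. So the trajectories of $1,\dots,A$ in the factorization, read in turn, determine the paths from the root to $o_1,\dots,o_A$. By (A1), $o_i$ is the only vertex of $\hT$ with label $i$. Hence each trajectory of $\X^{n,g}_A$ lifts to the tree in a unique way. This determines the window pattern and its labels.

Let $a$ be an untagged particle of the window pattern. If $\xi_a<\infty$, then $\phi(\sigma(a))-\phi(a)=\xi_a\le s$. Otherwise $\sigma(a)=\widehat\sigma(a)$ and (A2) applies. So all the $\xi_a$ are determined. For finite $\xi_a$, we then read in turn the trajectories of $\phi(a),\dots,\phi(a)+\xi_a-1$. These give the rest of $\mathbf p$, and the claim follows.

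By \eqref{eq:split}, the factorizations containing $\mathbf p$ are in time-preserving bijection with the factorizations of $w$ into $N-1+\kappa$ transpositions. The latter have total mass $h_{N-1+\kappa}(w)$ for the counting measure times Lebesgue measure on increasing times. The random factorization has constant density $1/h_m(\gamma_n)$. So the admissible pattern that it contains, if any, has density $h_{N-1+\kappa}(w)/h_m(\gamma_n)$. Comparing with \eqref{eq:Qdens} proves the lemma.
\end{proof}

We shall use twice that $k^{k-1}e^{-k}/k!$ decreases with $k$, in the form
\begin{equation}\label{eq:mono}
\frac{N^{N-1}/N!}{n^{n-1}/n!}\ge e^{-L}.
\end{equation}

\subsection{Patterns with one arc}

\begin{proposition}\label{prop:one}
With $\delta=(g+1)/n$, we have
\[\dtv(\X^{n,g}_A,\Y^{n,g}_A)\le C\big(\beta y+\lambda\delta A+\lambda\sqrt\delta\,y\big).\]
Moreover, the upper bound of Theorem~\ref{thm:rate} holds.
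\end{proposition}

\begin{proof}
If $j=1$ and $L\le n/4$, then $\mathbf p$ is $(n/4)$-admissible and $w$ is an $N$-cycle. By \eqref{eq:jackson}, \eqref{eq:mono} and $\lambda e^{1-\lambda}\le1$,
\[R\ge\Big(\frac Nn\Big)^{2g}\,\frac{[x^{2g}]S(x)^{N-1}}{[x^{2g}]S(x)^{n-1}}.\]
The last ratio is the probability that $L$ given variables vanish, among $n-1$ exchangeable nonnegative integer variables with sum $g$. It is at least $1-gL/(n-1)$. Hence $R\ge1-4\delta L$. Since $4\delta L\ge1$ when $L>n/4$, Lemma~\ref{lem:surgery} bounds the distance by
\[\Q_\beta(j\ge2)+\E_\beta\min(1,4\delta L).\]
The first assertion follows from \eqref{eq:j} and \eqref{eq:Ltrunc}.

Neither this argument nor Lemma~\ref{lem:surgery} uses the relation between $\beta$ and $g$, so we may run them with $\beta=0$ and any $g$. When $L\le n/4$, the integer labels of $\hT$ lie in $[1-L,1+L]\subset(-n/2,n/2]$, so reduction modulo $n$ does not change them. This gives $\dtv(\X^{n,g}_A,\Y^\infty_A)\le C(\delta A+\sqrt{\delta A})$.
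\end{proof}

\subsection{Patterns with many arcs}
We first check that Proposition~\ref{prop:count} applies to $w$ for most labellings.

\begin{lemma}\label{lem:generic}
Fix $s\le n/4$ and a completed pattern with $L\le s$. With probability at least $1-C(j-1)s/n$ over the labels, $\mathbf p$ is $s$-admissible and all cycles of $w$ are longer than $s$.
\end{lemma}

\begin{proof}
The case $j=1$ is clear, so let $j\ge2$. Two vertices of the same arc have different labels. For vertices of different arcs, the difference of the labels is uniform. In particular (A2) fails with probability at most $js/n$.

We turn to (A1). Two arcs with $k$ and $k'$ tagged vertices, where $k+k'\ge1$, share a label with probability at most $2(k+k')/n$. These bounds sum to $2(j-1)L/n$. Among the one-vertex arcs, at most $j-1$ pairs are adjacent. These arcs carry no tagged particle at time $0$, and each edge creates at most $L$ new pairs of vertices that both carry tagged particles. So at most
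\[\min\big(j(j-1)/2,\ (L+j-1)L\big)\le2(j-1)L\]
pairs of them ever carry tagged particles together. Thus (A1) fails with probability at most $5(j-1)L/n$.

Now condition on (A1), and on which one-vertex arcs share a label. The labels of $\hT$ form $k\le j$ disjoint intervals of $\Z_n$. Up to rotation, their placement is uniform among disjoint placements. The \emph{gap} of an interval runs from its last site to the site just before the next interval. The gaps partition the $N$ sites outside $\phi(\hI)$. Their sizes form a uniform composition of $N$ into $k$ parts, independent of the cyclic order of the intervals, which is also uniform.

The permutation $\overline\sigma$ fixes the sites outside the intervals, and adds $1$ to every site of an interval except the last. So it maps last sites to first sites, by a bijection that does not depend on the placement. Hence $w$ runs through a gap and then jumps to the start of a gap. The induced permutation of the gaps is a uniform $k$-cycle composed with a fixed permutation. For $d<k$, its expected number of $d$-cycles is at most
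\[\frac{k!}{d\,(k-d)!}\cdot\frac{(k-1-d)!}{(k-1)!}=\frac k{d(k-d)}\le2.\]
A cycle through all $k$ gaps has length $N>s$. The $k-1$ proper partial sums of the composition form a uniform subset of $\{1,\dots,N-1\}$. So the expected number of cycles of $w$ of length at most $s$ is at most
\[2\sum_{d<k}\P(\text{the first $d$ parts have sum at most }s)\le\frac{2(k-1)s}{N-1}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:many}
There is $g_0$ such that, for $g_0\le g\le n^{4/3}$, $\eta\in(0,1]$ and every measurable $\mathcal B$,
\[\P(\X^{n,g}_A\in\mathcal B)\ge\big(1-C\eta^2-Cg^{-1/2}\big)\,\Q_\beta(\Y^{n,g}_A\in\mathcal B)-\frac{C\beta y}{\eta\sqrt g}.\]
\end{proposition}

\begin{proof}
Let $s=n/\sqrt g$ and $Z=j-1+Lg/n$. Call $\mathbf p$ \emph{good} if $Z\le\eta\sqrt g$, it is $s$-admissible, and all cycles of $w$ are longer than $s$. The first condition implies $L\le s$. By Markov's inequality, Lemma~\ref{lem:generic}, \eqref{eq:j} and \eqref{eq:L}, $\mathbf p$ fails to be good with probability at most $C\beta y/(\eta\sqrt g)$. By Lemma~\ref{lem:surgery}, it is enough to prove that $R\ge1-C\eta^2-Cg^{-1/2}$ for good $\mathbf p$.

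For such a pattern, $n/2\le N\le n$ and $g\le\kappa\le2g\le6N^{4/3}$. Also $s\ge N/\sqrt\kappa$. So Proposition~\ref{prop:count} applies to $w$, and to $\gamma_n$ with excess $2g$. With \eqref{eq:mono}, we get
\begin{equation}\label{eq:R}
R\ge\frac{e^{\Phi(N,\kappa)-\Phi(n,2g)}}{(\lambda e^{1-\lambda})^L(\beta/n)^{j-1}}\sqrt{\frac{(n-1)v(\beta)}{(N-1)v(b)}}\,\big(1-Cg^{-1/2}\big).
\end{equation}
Differentiating $(N-1)\psi(b)=\kappa$ gives $\partial_\kappa\log b=O(1/\kappa)$ and $\partial_N\log b=O(1/N)$. Since $|bv'|\le2v$, the square root in \eqref{eq:R} is $1+O(Z/g)=1+O(g^{-1/2})$. Next,
\[\partial_\kappa\Phi=\log(N/b),\qquad\partial_N\Phi=\log S(b)+\kappa/N.\]
Hence $\partial_\kappa^2\Phi=O(1/\kappa)$, $\partial_\kappa\partial_N\Phi=O(1/N)$ and $\partial_N^2\Phi=O(\kappa/N^2)$. Taylor's formula yields
\[\Phi(N,\kappa)-\Phi(n,2g)=(j-1)\log\frac\beta n-L\Big(\log S(\beta)+\frac{2g}n\Big)+O(Z^2/g).\]
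Finally, $\lambda=e^{\beta/2}/S(\beta)=1+\beta/2+\psi(\beta)$, so that
\[\log S(\beta)+2g/n\le\log S(\beta)+\psi(\beta)=-\log(\lambda e^{1-\lambda}).\]
The first factor in \eqref{eq:R} is therefore at least $e^{-C\eta^2}$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Let $\varepsilon_n=Am\sqrt{g+1}/n^2$. By \eqref{eq:orders},
\begin{equation}\label{eq:eps}
\varepsilon_n\asymp A\lambda\sqrt{g+1}/n,\qquad\text{and}\qquad\varepsilon_n^2\asymp A^2\beta^2\lambda/n\ \text{ if }g\ge1.
\end{equation}
Assume that $\varepsilon_n\to0$. Passing to subsequences, we may suppose that $g$ is constant or tends to infinity. In the first case $A=o(n)$ and $\beta\sqrt n$ is bounded, so Proposition~\ref{prop:one} gives the result. In the second case $g\le n^{4/3}$ for large $n$, and
\[\frac{\beta y}{\sqrt g}\asymp\sqrt{\frac{A\lambda}n}+\frac{A\lambda\sqrt g}n\longrightarrow0.\]
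By Proposition~\ref{prop:many}, the upper limit of the distance is at most $C\eta^2$ for every $\eta\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{thm:main} applies for fixed $A$, and the solution of \eqref{eq:beta} converges to the $\beta$ of the statement. By Lemma~\ref{lem:law} and Scheff\'e's lemma, the joint law of the inner pattern and its $\xi_a$ converges in total variation. Given these data, the labels within an arc differ by constants. The positions of the arcs not containing the root, divided by $n$, converge to independent uniform variables. This proves (i).

Under $\B_\lambda$, the particle $o_1$ makes $Y_1$ jumps, and $Y_1$ has law $\mathsf{Poisson}(\lambda)$. Reweighting by $H(Y_1)$ gives (iii). By thinning, the number of infinite trees attached to this trajectory is $\mathsf{Poisson}(\lambda\rho)$, and $\lambda\rho=\beta$. This number is positive exactly when $\T$ is infinite, and it is then the number of orbits visited. This proves (ii).
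\end{proof}

\section{Optimality}\label{sec:lower}

It remains to prove the two lower bounds. In each case we exhibit an event that distinguishes the two models.

\subsection{The distance to the limit of genus zero}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
Under $\Q_0$, we have $Y_A-1\ge\sqrt A$ with probability at least $c$. The inner pattern has $Y_A-1$ finite attached trees, which are independent with law $\B_1$. If one of them has at least $n$ vertices, two labels of the pattern differ by at least $n$. So $\Y^\infty_A$ leaves $(-n/2,n/2]$ with probability at least $c\sqrt{A/n}$, whereas $\X^{n,g}_A$ never does. This proves the bound for $g\le g_1$, for any absolute constant $g_1$.

Let now $g>g_1$, with $g_1$ large, and put $x=\sqrt{A(g+1)/n}\le1$. By \eqref{eq:orders}, $\lambda\le C$, $y\asymp\sqrt A$ and $\rho y\asymp\beta y\asymp x$. Let $\mathcal B$ be the event that some path reaches a site at cyclic distance more than $n/4$ from $1$. Each arc of the inner pattern, other than that of the root, contains a visited vertex. Choosing one such vertex per arc gives independent uniform labels. So \eqref{eq:jlow} with $p=1/3$ gives $\Q_\beta(\Y^{n,g}_A\in\mathcal B)\ge cx$. Proposition~\ref{prop:many}, with a small absolute $\eta$, then gives
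\[\P(\X^{n,g}_A\in\mathcal B)\ge cx-Cx/\sqrt g.\]
On the other hand, by \eqref{eq:Ltrunc},
\[\Q_0(\Y^\infty_A\in\mathcal B)\le\Q_0(L>n/4)\le C\sqrt{A/n}\le Cx/\sqrt g.\]
The difference is at least $cx$ if $g_1$ is large enough.
\end{proof}

\subsection{Clashes in the tree model}
A \emph{clash} occurs when two paths of a family take the same value at the same time. This never happens in $\X^{n,g}_A$.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Suppose that $\varepsilon_n$ stays bounded away from $0$ along a subsequence. We show that so does the probability of a clash in $\Y^{n,g}_A$, along a further subsequence. We may assume that one of the following cases holds.

\emph{Case 1: $g=0$.} Then $A/n$ is bounded away from $0$. Since the family increases with $A$, we may take $A=\lfloor\delta n\rfloor$ for a fixed $\delta\in(0,1/4)$. List the untagged particles of the inner pattern as $a_1=o_{A+1},a_2,\dots$ in the order of its cycle. Let $k=\lfloor c_1\sqrt A\rfloor$, with $c_1$ a small absolute constant. With probability at least $c$, we have $Y_A\ge1+\sqrt A$ and the infinite attached tree is not among the first $k$. Condition on this event.

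The sizes $\xi_{a_1},\dots,\xi_{a_k}$ are then independent copies of $|\T|$ under $\B_1$. For $i\le k$, the vertex $a_{i+1}$ has integer label $A+1+\xi_{a_1}+\dots+\xi_{a_i}$. Let $E_i$ be the event that $\xi_{a_1}+\dots+\xi_{a_{i-1}}\le A$ and that this label lies in $[n+1,n+A]$. The first condition has probability at least $1-Ck/\sqrt A\ge1/2$. The second then asks $\xi_{a_i}$ to take one of $A$ values in $[n-2A,n]$. So $E_i$ has probability at least $cAn^{-3/2}$, and the $E_i$ are disjoint because $n-2A>A$. On $E_i$, a particle visiting $a_{i+1}$ clashes with a particle located in $V$. A clash thus has probability at least $c\delta^{3/2}$ for large $n$.

\emph{Case 2: $g\ge1$ and $\beta$ is bounded.} Choose a vertex in each of the $j'-1$ arcs of the inner pattern that do not contain the root. Their labels fall in $\{1,\dots,A\}$ independently with probability $A/n$, and this produces a clash as in Case 1. By \eqref{eq:jlow}, a clash has probability at least $c\min(1,A^2\beta^2/(\lambda n))$. We conclude by \eqref{eq:eps}.

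\emph{Case 3: $\beta\to\infty$.} The laws of the tree under $\Q_\beta$ and $\B_\lambda$ are at distance $e^{-\beta}\to0$. We claim that, with probability tending to $1$,
\begin{equation}\label{eq:three}
K\ge\lambda A/2,\qquad r\ge\lambda K/2,\qquad j\ge\ell/2.
\end{equation}
Consider the smallest subtree containing $V$. Its vertices outside $V$ have degree at least $2$ in it, so the degrees of the vertices of $V$ in it sum to less than $2A$. A particle that leaves $V$ by any other edge never comes back. Hence $K\ge\sum_{i\le A}\deg o_i-2A$. By \eqref{eq:reroot}, $|\deg o_i-\lambda|$ has mean at most $\sqrt\lambda$ under $\B_\lambda$, and the first bound follows. By Lemma~\ref{lem:law}(i), the density of the window pattern under $\B_\lambda$ with respect to $\B_{\lambda/2}$ is $2^re^{-\lambda K/2}$. This is at most $(2/e)^{\lambda/2}$ when $r\le\lambda K/2$, which gives the second bound. The third follows from Markov's inequality, since each $\T_a$ is finite with probability $e^{-\beta}$.

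On \eqref{eq:three}, we have $j-K\ge\lambda K/8$ for large $n$. Condition on the tree and let time run. The tagged particles visit $j$ orbits in all, and occupy at most $K$ of them at time $0$, including that of the root. The other orbits are entered one at a time. We reveal the labels of an orbit when it is first entered. If there has been no clash so far, the new label hits one of the other $K-1$ particles with probability $(K-1)/n$. So the conditional probability of no clash is at most
\[\exp\big(-(K-1)(j-K)/n\big)\le\exp(-cA^2\lambda^3/n)\le\exp(-c\,\varepsilon_n^2).\]
This is bounded away from $1$, which completes the proof.
\end{proof}

\end{document}
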